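\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\am{\,\triangledown_\lambda\,}
\def\hm{\,!_\lambda\,}
\def\Re{\mathrm{Re}\,}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}

\begin{document}

\title{Operator convexity for pairs of operator means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every pair $\tau,\sigma$ of nontrivial operator means we classify the functions
$f:(0,\infty)\to[0,\infty)$ satisfying $f(A\,\tau\,B)\le f(A)\,\sigma\,f(B)$. This extends a
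theorem of Ando and Hiai, in which $\tau$ is the arithmetic mean. Unless $\tau$ is a weighted
arithmetic or harmonic mean, $f$ has the form $ax+b+c/x$. Matrices of order three suffice for
this conclusion, and matrices of order two do not. The admissible coefficients are governed by
one constant, which is characterized for all pairs and evaluated for power means.
\end{abstract}

\section*{Introduction}

Monotone and convex matrix functions go back to L\"owner \cite{L} and Kraus \cite{K}, and the
theory of operator means to Kubo and Ando \cite{KA}. Any two operator means $\tau$ and $\sigma$
give rise to a notion of convexity, namely
\begin{equation}\label{main}
f(A\,\tau\,B)\le f(A)\,\sigma\,f(B),\qquad A,B>0.
\end{equation}
If both are the arithmetic mean $\triangledown$, this is operator convexity. If
$\tau=\triangledown$ and $\sigma$ is the geometric mean $\#$, it is operator log-convexity,
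first considered in \cite{ARV}. The main theorem of Ando and Hiai \cite[Theorem 2.1]{AH} treats
$\tau=\triangledown$ and any symmetric $\sigma\ne\triangledown$: the continuous nonnegative
solutions of \eqref{main} are then exactly the operator monotone decreasing ones.

Osaka, Tsurumi and Wada \cite{OTW} extended that theorem to weighted arithmetic $\tau$ and
non-symmetric $\sigma$. Weighted harmonic $\tau$ was treated by Chansangiam \cite{Ch}, and a
strengthening involving positive maps is in \cite{KY}. For other $\tau$ only partial results
seem to be known. The general inequality \eqref{main} was introduced in \cite{DDV}, and the
pairs $(\#,\#)$ and $(\#,\triangledown)$ were studied in \cite{TDA} and \cite{KJF}. The closest
work is that of Dinh, Osaka and Wada \cite{DOW}, which continues \cite{FN}. For $\sigma=\tau$
they asked which functions give equality in \eqref{main}, and which operator monotone functions
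satisfy \eqref{main} or its reverse. Among other things they proved that, under a boundary
condition on $\tau$, a nonzero operator monotone solution vanishing at $0$ is a multiple of $x$.

Here we treat all pairs of nontrivial means, with no regularity assumption on $f$. The outcome
is a trichotomy. For weighted arithmetic and weighted harmonic $\tau$ one finds the known
infinite-dimensional classes. For every other $\tau$, the inequality for $3\times3$ matrices
already forces
$$
f(x)=ax+b+\frac cx ,
$$
and we determine which coefficients occur. For instance, the nonnegative solutions of
$f(A\,\#\,B)\le f(A)\,\#\,f(B)$ are exactly these functions with $a,b,c\ge0$. The questions of
\cite{DOW} are answered as a special case. In the setting of Ando and Hiai we also obtain a
version of their theorem for each fixed matrix order. Our proofs rest on a second-order
expansion at $A=B$ and use no integral representation of $f$.

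Section 1 fixes notation and shows that solutions are automatically continuous. Section 2
contains the classification and its counterpart for the reverse inequality. The classification
involves a constant $\beta(\tau,\sigma)$, which Section 3 identifies as the optimal value in an
explicit linear operator inequality. We have no closed formula for it that covers every pair,
but Section 4 gives one for all power means. That section also shows that the order three is
best possible.

\section{Convexity for two means: preliminaries}

Let $\bP_n$ be the set of positive definite $n\times n$ matrices. Inner products are linear in
the second variable. We first recall some facts from \cite{KA}. An {\it operator mean} $\sigma$
is given by an operator monotone function $h_\sigma>0$ on $(0,\infty)$ with $h_\sigma(1)=1$,
through
$$
A\,\sigma\,B=A^{1/2}h_\sigma(A^{-1/2}BA^{-1/2})A^{1/2}.
$$
It extends to positive semidefinite arguments by decreasing limits. It is monotone,
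superadditive, and invariant under congruence. Its {\it weight} is $\lambda=h_\sigma'(1)$. The
weights $0$ and $1$ occur only for the trivial means $A\,\sigma\,B=A$ and $A\,\sigma\,B=B$, and
{\it we always assume $0<\lambda<1$}. The {\it adjoint} mean
$A\,\sigma^*B=(A^{-1}\,\sigma\,B^{-1})^{-1}$ has the same weight. With
$$
A\,\triangledown_t\,B=(1-t)A+tB,\qquad A\,!_t\,B=((1-t)A^{-1}+tB^{-1})^{-1},
$$
we have $!_\lambda\le\sigma\le\triangledown_\lambda$.

There is a unique probability measure $\mu_\sigma$ on $[0,1]$ such that
$A\,\sigma\,B=\int A\,!_t\,B\,d\mu_\sigma(t)$, and its barycenter is $\lambda$. Put
$$
d\nu_\sigma(t)=\frac{t(1-t)}{\lambda(1-\lambda)}\,d\mu_\sigma(t),\qquad
\Gamma_\sigma(A,B)=\int(tA+(1-t)B)^{-1}\,d\nu_\sigma(t).
$$
Integrating the identity
$A\,\triangledown_t\,B-A\,!_t\,B=t(1-t)(B-A)(tA+(1-t)B)^{-1}(B-A)$ gives
\begin{equation}\label{gap}
A\am B-A\,\sigma\,B=\lambda(1-\lambda)(B-A)\,\Gamma_\sigma(A,B)\,(B-A).
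\end{equation}
For scalars we write
$$
g_\sigma(x)=\Gamma_\sigma(1,x),\qquad
\kappa_\sigma=g_\sigma(1)=-\frac{h_\sigma''(1)}{2\lambda(1-\lambda)},
$$
so that $\Gamma_\sigma(X,X)=\kappa_\sigma X^{-1}$. Differentiating
$h_{\sigma^*}(x)=1/h_\sigma(1/x)$ twice shows that $\kappa_{\sigma^*}=1-\kappa_\sigma$. By
\eqref{gap}, $\kappa_\sigma=0$ exactly when $\sigma=\triangledown_\lambda$. Hence
$$
0<\kappa_\sigma<1\quad\mbox{if and only if}\quad\sigma\ne\triangledown_\lambda,\,!_\lambda .
$$

Let $\cC_n(\tau,\sigma)$ be the set of all functions $f:(0,\infty)\to[0,\infty)$ satisfying
\eqref{main} for $A,B\in\bP_n$. These sets decrease with $n$, and we denote their intersection
by $\cC(\tau,\sigma)$.

\begin{proposition}\label{P-basic}
Let $\tau,\sigma$ be operator means and let $n\ge2$.
\begin{itemize}
\item[\rm(1)] $\cC_n(\tau,\sigma)$ is a convex cone containing the nonnegative constants. It is
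closed under pointwise limits and under dilations $f(x)\mapsto f(sx)$. Moreover
$f\in\cC_n(\tau,\sigma)$ if and only if $f(1/x)\in\cC_n(\tau^*,\sigma)$.
\item[\rm(2)] Every $f\in\cC_n(\tau,\sigma)$ is continuous, and is a pointwise limit of
strictly positive $C^\infty$ functions in $\cC_n(\tau,\sigma)$.
\item[\rm(3)] If $\tau$ and $\sigma$ have different weights, then $\cC_n(\tau,\sigma)$ contains
only constants.
\end{itemize}
\end{proposition}

\begin{proof}
(1) follows from the homogeneity, superadditivity, monotonicity and downward continuity of
means, and from the definition of $\tau^*$.

(2) Let $x<y$ and $A=\diag(x,y)$, and let $B$ be obtained from $A$ by a rotation through an
angle in $[0,\pi/2]$. Then $f(A\,\tau\,B)\le\max\{f(x),f(y)\}I$. As the angle varies, the
eigenvalues of $A\,\tau\,B$ move continuously from $x,y$ to $x\,\tau\,y,\ y\,\tau\,x\in(x,y)$.
So $f$ is bounded on a right neighborhood of $x$ and on a left neighborhood of $y$. Thus $f$ is
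locally bounded.

We continue as in the Bernstein--Doetsch theorem \cite{BD}. Fix $z$, and let $M$ and $m$ be the
largest and smallest limits of $f$ along sequences tending to $z$, constant sequences included.
Take $w_k,y_k\to z$ with $f(w_k)\to M$ and $f(y_k)\to m$. By the implicit function theorem there
are $x_k\to z$ with $x_k\,\tau\,y_k=w_k$ for large $k$. If $\lambda'$ is the weight of $\sigma$,
then
\begin{equation}\label{scalar}
f(x\,\tau\,y)\le(1-\lambda')f(x)+\lambda'f(y),\qquad x,y>0.
\end{equation}
Hence $M\le(1-\lambda')M+\lambda'm$, so $M=m$ and $f$ is continuous.

Now take smooth probability densities $\psi_k$ whose supports shrink to $\{1\}$. The functions
\begin{equation}\label{reg}
f_k(x)=\frac1k+\int f(sx)\psi_k(s)\,ds
\end{equation}
are smooth and positive, converge to $f$, and belong to $\cC_n(\tau,\sigma)$ by (1).

(3) We may assume $f$ smooth. Equality holds in \eqref{scalar} at $y=x$. Differentiating in $y$
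there gives $\lambda f'(x)=\lambda'f'(x)$, where $\lambda$ is the weight of $\tau$.
\end{proof}

A function $f\in\cC(\tau,\sigma)$ also satisfies \eqref{main} for positive invertible operators
on a Hilbert space. To see this, let finite rank projections $E$ increase to $I$, apply the
matrix inequality for $f+\eps$ to $EAE+(I-E)$ and $EBE+(I-E)$, take strong limits, and let
$\eps\searrow0$. So it is enough to consider matrices.

We write $f[x_0,\dots,x_k]$ for divided differences. By L\"owner's criterion \cite{L}, a $C^1$
function $\ffi$ is $n$-monotone (monotone on $\bP_n$) if and only if all the matrices
$\bigl[\ffi[x_i,x_j]\bigr]_{i,j=1}^n$ are positive semidefinite. We shall use the following
identity, which underlies Hein\"avaara's characterization of $n$-monotony \cite{He}. If
$x_1,\dots,x_n$ are distinct and $q$ is a real polynomial of degree less than $n$, then
\begin{equation}\label{hein}
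\sum_{i,j=1}^nc_ic_j\,\ffi[x_i,x_j]=(q^2\ffi)[x_1,x_1,\dots,x_n,x_n],\qquad
c_i=\frac{q(x_i)}{\prod_{j\ne i}(x_i-x_j)}.
\end{equation}
Indeed, both sides are linear in the numbers $\ffi(x_i)$ and $\ffi'(x_i)$, so it suffices to
check $\ffi(t)=(\zeta-t)^{-1}$ for $\zeta<0$. Then both sides equal
$q(\zeta)^2/\prod_i(\zeta-x_i)^2$. Every real vector $(c_i)$ arises from some $q$.

\section{Operator monotony, rigidity, and operator means}

In view of Proposition \ref{P-basic}\,(3), it remains to consider means of equal weight. The
following is our main result. For continuous $f$, parts (1) and (2) are essentially those of
\cite{AH,OTW,Ch}; the new phenomenon is (3).

\begin{theorem}\label{T-main}
Let $\tau,\sigma$ be operator means of weight $\lambda$, and let $f:(0,\infty)\to[0,\infty)$ be
any function.
\begin{itemize}
\item[\rm(1)] Let $\tau=\triangledown_\lambda$. For $\sigma\ne\triangledown_\lambda$, we have
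$f\in\cC(\tau,\sigma)$ if and only if $f$ is operator monotone decreasing. For
$\sigma=\triangledown_\lambda$, the condition is that $f$ be operator convex.
\item[\rm(2)] Let $\tau=\,!_\lambda$. For $\sigma\ne\triangledown_\lambda$, we have
$f\in\cC(\tau,\sigma)$ if and only if $f$ is operator monotone. For
$\sigma=\triangledown_\lambda$, the condition is that $f(1/x)$ be operator convex.
\item[\rm(3)] Let $\tau\ne\triangledown_\lambda,\,!_\lambda$. Every $f\in\cC_3(\tau,\sigma)$ has
the form
\begin{equation}\label{form}
f(x)=ax+b+\frac cx,\qquad a,c\ge0.
\end{equation}
There is a constant $\beta(\tau,\sigma)\in[0,2]$ such that $f\in\cC(\tau,\sigma)$ if and only if
$f$ has the form \eqref{form} and
$$
a=0\ \mbox{ unless }\tau\le\sigma,\qquad c=0\ \mbox{ unless }\tau^*\le\sigma,\qquad
b\ge-\beta(\tau,\sigma)\sqrt{ac}.
$$
\end{itemize}
\end{theorem}

Part (1) will follow from a finer statement about fixed matrix orders.

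\begin{theorem}\label{T-order}
Let $\sigma\ne\triangledown_\lambda$ have weight $\lambda$. For $f:(0,\infty)\to[0,\infty)$ and
$n\ge2$, consider the conditions:
\begin{itemize}
\item[\rm(a1)$_n$] $f$ is continuous and $-f$ is $n$-monotone;
\item[\rm(a2)$_n$] $f\in\cC_n(\triangledown_\lambda,!_\lambda)$;
\item[\rm(a3)$_n$] $f\in\cC_n(\triangledown_\lambda,\sigma)$.
\end{itemize}
Then {\rm(a1)$_{n+1}$ $\Rightarrow$ (a2)$_n$ $\Rightarrow$ (a3)$_n$ $\Rightarrow$ (a1)$_n$}.
\end{theorem}

Both proofs depend on two lemmas. The first adapts Kraus' second-derivative test \cite{K} to a
pair of means.

\begin{lemma}\label{L-local}
Let $\tau,\sigma$ have weight $\lambda$, and let $f\in\cC_n(\tau,\sigma)$ be smooth and strictly
positive. For $z>0$ put
$$
\ffi_z(x)=f[x,z]+\frac{\kappa_\tau}z\,f(x).
$$
If $x_1,\dots,x_n>0$, $z\in\{x_1,\dots,x_n\}$, and $c_1,\dots,c_n$ are real, then
$$
\sum_{i,j=1}^nc_ic_j\,\ffi_z[x_i,x_j]\ge
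\frac{\kappa_\sigma}{f(z)}\Bigl(\sum_{i=1}^nc_if[x_i,z]\Bigr)^2 .
$$
\end{lemma}

\begin{proof}
Let $X=\diag(x_1,\dots,x_n)$ and let $H$ be real symmetric. Put $A=X-\lambda\eps H$ and
$B=X+(1-\lambda)\eps H$, so that $A\am B=X$. Write $D=Df(X)$ and $D^2=D^2f(X)$ for the Fr\'echet
derivatives. By \eqref{gap}, up to $o(\eps^2)$,
\begin{align*}
f(A\,\tau\,B)&=f(X)-\eps^2\lambda(1-\lambda)\kappa_\tau D(HX^{-1}H),\\
f(A)\,\sigma\,f(B)&=f(X)+\eps^2\lambda(1-\lambda)
\bigl\{\tfrac12D^2(H,H)-\kappa_\sigma D(H)f(X)^{-1}D(H)\bigr\}.
\end{align*}
Therefore
$$
M:=\tfrac12D^2(H,H)+\kappa_\tau D(HX^{-1}H)-\kappa_\sigma D(H)f(X)^{-1}D(H)\ge0.
$$
The Daleckii--Krein formulas \cite[Chapter V]{Bh} are
\begin{equation}\label{DK}
D(H)_{ij}=f[x_i,x_j]H_{ij},\qquad
\tfrac12D^2(H,H)_{ij}=\sum_kf[x_i,x_j,x_k]H_{ik}H_{kj}.
\end{equation}
They give $M_{ij}=\sum_kH_{ik}H_{kj}K_{x_k}(x_i,x_j)$, where
$$
K_z(x,y)=\ffi_z[x,y]-\kappa_\sigma\frac{f[x,z]f[y,z]}{f(z)}.
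$$
Assume $z=x_1$. Take $H_{11}=c_1/\delta$ and $H_{1j}=H_{j1}=c_j$ for $j\ge2$, with all other
entries zero. For $\xi=(\delta,1,\dots,1)$ we get
$$
0\le\<\xi,M\xi\>=\sum_{i,j}c_ic_jK_z(x_i,x_j)+\delta^2\sum_{k\ge2}c_k^2K_{x_k}(z,z).
$$
Now let $\delta\to0$.
\end{proof}

\begin{lemma}\label{L-growth}
Let $\ffi\in C^1(0,\infty)$ and $z>0$. If
$\begin{bmatrix}\ffi'(x)&\ffi[x,z]\\ \ffi[x,z]&\ffi'(z)\end{bmatrix}\ge0$ for all $x>z$, then
$0\le\ffi(x)-\ffi(z)\le\ffi'(z)(x-z)$ for all $x>z$.
\end{lemma}

\begin{proof}
The function $G=\ffi-\ffi(z)$ is non-decreasing on $[z,\infty)$, and
$G(t)^2\le\ffi'(z)(t-z)^2G'(t)$ there. If $G(x)>0$, then
$$
\frac1{x-z}=\int_x^\infty\frac{dt}{(t-z)^2}
\le\ffi'(z)\int_x^\infty\frac{G'(t)}{G(t)^2}\,dt\le\frac{\ffi'(z)}{G(x)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-order}]
(a2)$_n$ $\Rightarrow$ (a3)$_n$ holds because $!_\lambda\le\sigma$.

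(a3)$_n$ $\Rightarrow$ (a1)$_n$. We first show that $f$ is non-increasing. For this we may assume
$f$ smooth and positive. Fix $z$. Since $\kappa_\tau=0$, we have $\ffi_z=f[\,\cdot\,,z]$, and
Lemma \ref{L-local} gives $\ffi_z'\ge\gamma\ffi_z^2$ with $\gamma=\kappa_\sigma/f(z)>0$. If
$\ffi_z(x_0)>0$, then on $[x_0,\infty)$ the function $1/\ffi_z$ is positive and has derivative at
most $-\gamma$, which is impossible. Hence $f[x,z]\le0$ for all $x,z$.

Next, $f$ is continuous and $\sigma\le\triangledown_\lambda$, so $f$ is convex on $\bP_n$. For
$A\le B$ in $\bP_n$ and $\xi\in\bC^n$, the function $t\mapsto\<\xi,f(A+t(B-A))\xi\>$ is convex
and bounded on $[0,\infty)$. It is therefore non-increasing, and $f(B)\le f(A)$.

(a1)$_{n+1}$ $\Rightarrow$ (a2)$_n$. It suffices to show that the positive $(n+1)$-monotone
function $\ffi=1/(f+\eps)$ is concave on $\bP_n$; one then takes inverses and lets
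$\eps\searrow0$. After regularizing as in \eqref{reg}, we may assume $\ffi$ smooth. With $q$ and
$c_i$ as in \eqref{hein}, put
$$
v(z)=\sum_{i,j}c_ic_j\,\ffi[x_i,x_j,z]=(q^2\ffi)[x_1,x_1,\dots,x_n,x_n,z].
$$
The second equality is \eqref{hein} for $\ffi[\,\cdot\,,z]$, because
$q(t)^2\ffi[t,z]-(q^2\ffi)[t,z]$ is a polynomial in $t$ of degree less than $2n-1$. By
\eqref{hein} for $n+1$ points and L\"owner's criterion,
$v'(z)=(q^2\ffi)[x_1,x_1,\dots,x_n,x_n,z,z]\ge0$. Also
$v(z)=(q(z)^2\ffi(z)-p(z))/\prod_i(z-x_i)^2$ for a polynomial $p$ of degree less than $2n$. Since
$\ffi(z)=O(z)$ by Lemma \ref{L-growth}, $v(z)\to0$ as $z\to\infty$. Hence $v\le0$. Thus every
matrix $\bigl[\ffi[x_i,x_j,z]\bigr]_{i,j=1}^n$ is negative semidefinite, and the second formula
in \eqref{DK} shows that $\ffi$ is concave on $\bP_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Part (1) follows from Theorem \ref{T-order} and, when $\sigma=\triangledown_\lambda$, from the
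continuity of $f$. Part (2) follows from (1) on replacing $f(x)$ by $f(1/x)$.

For (3), write $\kappa=\kappa_\tau\in(0,1)$ and let $f\in\cC_3(\tau,\sigma)$. The span of
$x,1,1/x$ is closed under pointwise limits. So in Steps 1--3, which prove \eqref{form}, we may
assume $f$ smooth and positive.

{\it Step 1.} By Lemma \ref{L-local}, the function
$$
\ffi_1(x)=\Bigl(\kappa+\frac1{x-1}\Bigr)f(x)-\frac{f(1)}{x-1}
$$
satisfies the hypothesis of Lemma \ref{L-growth} with $z=1$. As $\kappa>0$, it follows that
$f(x)=O(x)$ as $x\to\infty$. The same argument applies to $f(1/x)\in\cC_3(\tau^*,\sigma)$,
because $\kappa_{\tau^*}=1-\kappa>0$. Hence $u(t)=t^2f(t)$ satisfies
\begin{equation}\label{growth}
u(t)=O(t^3)\quad(t\to\infty),\qquad u(t)=O(t)\quad(t\to0).
\end{equation}

{\it Step 2.} Fix $x\ne y$ and put
$$
v(z)=u[x,x,y,y,z]=\frac{u(z)-p(z)}{(z-x)^2(z-y)^2},
$$
where $p$ is the Hermite interpolant of $u$, of degree at most three. The function $v$ is smooth
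on $(0,\infty)$. By \eqref{growth}, with $v_0=-p(0)/(xy)^2$,
\begin{equation}\label{vgrowth}
v(z)=O(1/z)\quad(z\to\infty),\qquad v(z)=v_0+O(z)\quad(z\to0).
\end{equation}
For $z\ne x,y$, apply Lemma \ref{L-local} at the points $x,y,z$, and use \eqref{hein} with
$q(t)=t$. Since
$$
t^2\ffi_z(t)=u[t,z]+\frac\kappa z\,u(t)-(t+z)f(z),
$$
we obtain
\begin{align*}
0\le(t^2\ffi_z)[x,x,y,y,z,z]&=u[x,x,y,y,z,z,z]+\frac\kappa z\,u[x,x,y,y,z,z]\\
&=\frac12v''(z)+\frac\kappa z\,v'(z).
\end{align*}
By continuity the last expression is nonnegative for all $z>0$. In other words,
$z^{2\kappa}v'(z)$ is non-decreasing on $(0,\infty)$.

{\it Step 3.} Suppose $v'(z_0)>0$ for some $z_0$. Then $v(2z)-v(z)\ge Cz^{1-2\kappa}$ for
$z\ge z_0$, with some $C>0$. This contradicts the first estimate in \eqref{vgrowth}, because
$\kappa<1$. Suppose $v'(z_0)<0$. Then $v(z)-v(2z)\ge Cz^{1-2\kappa}$ for $z\le z_0/2$, with some
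$C>0$. This contradicts the second estimate, because $\kappa>0$. Hence
$$
u[x,x,y,y,z,z]=v'(z)=0
$$
for all $x\ne y$ and all $z$. Letting $x,y\to z$ gives $u^{(5)}=0$. So $u$ is a polynomial, and
\eqref{growth} forces $u(t)=at^3+bt^2+ct$. This proves \eqref{form}. Since $f\ge0$, we have
$a,c\ge0$ and $b\ge-2\sqrt{ac}$.

{\it Step 4.} Let $f\in\cC(\tau,\sigma)$. The cone $\cC(\tau,\sigma)$ then contains
$ax=\lim_{s\to\infty}f(sx)/s$ and $c/x=\lim_{s\to0}sf(sx)$. By definition, it contains $x$ if and
only if $\tau\le\sigma$, and it contains $1/x$ if and only if $\tau^*\le\sigma$. This gives the
conditions on $a$ and $c$. It also proves the assertion when $ac=0$, since then $b\ge0$.

If one of the two order relations fails, put $\beta(\tau,\sigma)=0$. If both hold, consider the
set of those $\beta\le2$ for which
$$
f_\beta(x):=x+\frac1x-\beta
$$
belongs to $\cC(\tau,\sigma)$. By Proposition \ref{P-basic}\,(1) it is a closed half-line
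containing $0$; let $\beta(\tau,\sigma)$ be its maximum. For $a,c>0$, the function \eqref{form}
equals $\sqrt{ac}\,f_\beta(\sqrt{a/c}\,x)$ with $\beta=-b/\sqrt{ac}$. This completes the proof.
\end{proof}

The reverse inequality reduces to Theorem \ref{T-main}. The next result extends
\cite[Theorem 2.3 and Lemma 2.4]{AH} to all pairs of means.

\begin{theorem}\label{T-reverse}
Let $\tau,\sigma$ be operator means and let $f\ge0$ be continuous on $(0,\infty)$. The following
are equivalent:
\begin{itemize}
\item[\rm(b1)] $f(A\,\tau\,B)\ge f(A)\,\sigma\,f(B)$ for all $n$ and all $A,B\in\bP_n$;
\item[\rm(b2)] either $f\equiv0$, or $f>0$ and $1/f\in\cC(\tau,\sigma^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $f>0$ the equivalence follows by taking inverses. It remains to exclude that $f$ satisfies
(b1), has a zero, and is not identically zero. In that case a component $J$ of $\{f>0\}$ has an
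endpoint $\alpha\in(0,\infty)$, and $f(\alpha)=0$. Choose $x\in J$ and put $M=\diag(\alpha,x)$.
Take a non-diagonal $B$ close to $M$ with spectrum in $J$.

By \eqref{gap} and the implicit function theorem, there is an $A$ close to $M$ with
$A\,\tau\,B=M$. In particular $f(A)\ne0$. Since $f(B)\ge\eps f(A)$ for some $\eps>0$, (b1) gives
$f(M)\ge h_\sigma(\eps)f(A)$. So $f(A)$ is a nonzero multiple of $\diag(0,1)$, and $A$, which
commutes with it, is diagonal. But then $B=A^{1/2}h_\tau^{-1}(A^{-1/2}MA^{-1/2})A^{1/2}$ is
diagonal too, a contradiction.
\end{proof}

\section{Characterization of the constant $\beta(\tau,\sigma)$}

Throughout this section $\tau$ and $\sigma$ have weight $\lambda$, and
$\tau\ne\triangledown_\lambda,\,!_\lambda$. We assume $\tau\le\sigma$ and $\tau^*\le\sigma$,
since otherwise the constant plays no role. If $\sigma=\triangledown_\lambda$, then \eqref{main}
is unaffected by adding real constants to $f$, so $\beta(\tau,\triangledown_\lambda)=2$. We
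therefore assume $\sigma\ne\triangledown_\lambda$, and put
$$
\rho_\tau(x)=\frac{g_\sigma(x)}{g_\tau(x)}\in(0,1].
$$
For $x\ne1$ this is the ratio of $1\am x-h_\sigma(x)$ to $1\am x-h_\tau(x)$.

Let $\cK=L^2([0,1],\nu_\sigma)$. For $u,v\in\cK$, write $vu^*$ for the operator
$w\mapsto\<u,w\>v$. Let $d_x$ be multiplication by $t+(1-t)x$, let $\mathbf 1$ be the constant
function, and define
$$
L_\tau(x)=d_x-g_\tau(x)^{-1}\,\mathbf 1\mathbf 1^* .
$$
Define $\rho_{\tau^*}$ and $L_{\tau^*}$ likewise. The Schwarz inequality gives
$|\<\mathbf 1,u\>|^2\le g_\sigma(x)\<u,d_xu\>$, so
\begin{equation}\label{Lpos}
L_\tau(x)\ge(1-\rho_\tau(x))\,d_x\ge0,
\end{equation}
and the same holds for $\tau^*$. The following description of $\beta(\tau,\sigma)$ no longer
involves the matrices $A$ and $B$.

\begin{theorem}\label{T-beta}
The constant $\beta(\tau,\sigma)$ is the largest $\beta$ for which there is a bounded operator
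$W$ on $\cK$ with
\begin{equation}\label{LMI}
W+W^*\ge\beta I,\qquad
\begin{bmatrix}L_\tau(x)&W\\ W^*&L_{\tau^*}(1/x)\end{bmatrix}\ge0\quad\mbox{for all }x>0.
\end{equation}
\end{theorem}

The key point is that two extra dimensions allow the terms $x$ and $1/x$ of $f_\beta$ to be
tested independently.

\begin{lemma}\label{L-decouple}
Let $0\le\beta<2$, and consider the inequality
\begin{equation}\label{R}
\Gamma_\sigma(f_\beta(A),f_\beta(B))^{-1}\ge
\Gamma_\tau(A,B)^{-1}+\Gamma_{\tau^*}(A^{-1},B^{-1})^{-1}.
\end{equation}
If it holds on $\bP_n$, then $f_\beta\in\cC_n(\tau,\sigma)$. If
$f_\beta\in\cC_{n+2}(\tau,\sigma)$, then it holds on $\bP_n$.
\end{lemma}

\begin{proof}
Denote the three matrices $\Gamma$ in \eqref{R} by $\Gamma_0,\Gamma_1,\Gamma_2$, in order. Recall
the variational formula for the parallel sum (see \cite[(3.2)]{AH}):
$$
\<y,(\Gamma_1^{-1}+\Gamma_2^{-1})^{-1}y\>
=\min_{y_1+y_2=y}\{\<y_1,\Gamma_1y_1\>+\<y_2,\Gamma_2y_2\>\}.
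$$
Thus \eqref{R} says that, for all $y_1,y_2\in\bC^n$,
\begin{equation}\label{R2}
\<y_1+y_2,\Gamma_0(y_1+y_2)\>\le\<y_1,\Gamma_1y_1\>+\<y_2,\Gamma_2y_2\>.
\end{equation}
On the other hand, use \eqref{gap} and $(A\,\tau\,B)^{-1}=A^{-1}\,\tau^*B^{-1}$. They show that
\eqref{main} for $f_\beta$, tested on a vector $\xi$, is exactly \eqref{R2} with
$$
y_1=(B-A)\xi,\qquad y_2=(B^{-1}-A^{-1})\xi.
$$
This proves the first assertion.

For the second, let $Z=\diag(1,2)$ and let $H$ be an $n\times2$ matrix with columns $h_1,h_2$.
For small $\eps>0$ take
$$
\hat A=\begin{bmatrix}A&0\\0&Z\end{bmatrix},\qquad
\hat B=\begin{bmatrix}B&\eps H\\ \eps H^*&Z\end{bmatrix},\qquad
\xi=0\oplus\eps^{-1}(1,1).
$$
Then $(\hat B-\hat A)\xi=(h_1+h_2)\oplus0$ and, as $\eps\to0$,
$$
(\hat B^{-1}-\hat A^{-1})\xi=-\hat B^{-1}(\hat B-\hat A)\hat A^{-1}\xi
\longrightarrow\bigl(-B^{-1}(h_1+\tfrac12h_2)\bigr)\oplus0.
$$
The matrices $\Gamma_i$ for $(\hat A,\hat B)$ converge to block diagonal matrices whose first
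blocks are those for $(A,B)$. So we obtain \eqref{R2} with $y_1=h_1+h_2$ and
$y_2=-B^{-1}(h_1+\frac12h_2)$. Every pair $(y_1,y_2)$ is of this form.
\end{proof}

For $n=1$ and $A=B=x$, inequality \eqref{R} reads
$f_\beta(x)\ge\rho_\tau(1)x+\rho_{\tau^*}(1)/x$. Optimizing over $x$, we find that
$f_\beta\in\cC_3(\tau,\sigma)$ implies
\begin{equation}\label{upper}
\beta\le2\sqrt{(1-\rho_\tau(1))(1-\rho_{\tau^*}(1))}<2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-beta}]
By \eqref{upper} and Lemma \ref{L-decouple}, it suffices to show for $0\le\beta<2$ that \eqref{R}
holds in all orders if and only if \eqref{LMI} has a solution.

{\it Step 1.} For $X,Y\in\bP_n$, the Schwarz inequality gives
$$
\<y,\Gamma_\sigma(X,Y)^{-1}y\>=\min\int\<\eta(t),(tX+(1-t)Y)\eta(t)\>\,d\nu_\sigma(t),
$$
where $\eta\in\cK^n$ is subject to $\int\eta\,d\nu_\sigma=y$. The minimum is attained at
$\eta(t)=(tX+(1-t)Y)^{-1}\Gamma_\sigma(X,Y)^{-1}y$.

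Write $A=T^*T$ and $B=T^*CT$, with $T$ invertible and $C=\diag(x_1,\dots,x_n)$. Then
$$
\Gamma_\tau(A,B)^{-1}=T^*g_\tau(C)^{-1}T,\qquad
\Gamma_{\tau^*}(A^{-1},B^{-1})^{-1}=T^{-1}g_{\tau^*}(C^{-1})^{-1}(T^*)^{-1}.
$$
Put $(u_k)=T\eta$ and $(v_k)=(T^*)^{-1}\eta$. Let $U,V:\bC^n\to\cK$ be the operators with columns
$u_k$ and $v_k$. Then $\|\eta\|^2=\sum_k\<u_k,v_k\>=\Tr VU^*$. Also $U=VR$, where $R$ is the
transpose of $TT^*$. Hence \eqref{R} holds on $\bP_n$ if and only if
\begin{equation}\label{Q}
Q:=\sum_{k=1}^n\bigl\{\<u_k,L_\tau(x_k)u_k\>+\<v_k,L_{\tau^*}(1/x_k)v_k\>\bigr\}
\ge\beta\,\Tr VU^*
\end{equation}
for all $x_k>0$ and all $U,V$ such that $U=VR$ for some $R\in\bP_n$.

If $W$ satisfies \eqref{LMI}, then, since $VU^*=VRV^*\ge0$,
$$
Q\ge2\Re\sum_k\<u_k,Wv_k\>=\Tr(W+W^*)VU^*\ge\beta\,\Tr VU^*.
$$
This proves one direction. From now on assume \eqref{Q} for all $n$.

{\it Step 2.} We claim that \eqref{Q} holds whenever $VU^*\ge0$. Let $V^+$ be the Moore--Penrose
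inverse of $V$, and put $P=V^+V$ and $R=V^+(VU^*)(V^+)^*\ge0$. Then $R=PRP$, and $VR=UP$ because
$VU^*=UV^*$. Define
$$
V_\eps=V+\eps U(I-P),\qquad R_\eps=R+\eps P+\eps^{-1}(I-P)\in\bP_n.
$$
Then $V_\eps R_\eps=U+\eps V$. So \eqref{Q} holds for the pair $(U+\eps V,V_\eps)$, and the claim
follows as $\eps\searrow0$.

{\it Step 3.} For a finite rank operator $Z$ on $\cK$, let $N(Z)$ be the infimum of
$Q-\beta\,\Tr S$ over all $n$, $x_k$, $U$, $V$ and all $S\ge0$ such that $VU^*=Z+S$. Take $S=0$,
$x_k=1$ and a singular value decomposition of $Z$. Since $L_\tau(1),L_{\tau^*}(1)\le I$, this
gives $N(Z)\le2\|Z\|_1$. Concatenating families and using Step 2, we see that $N$ is finite and
subadditive and that $N(0)=0$. It is also positively homogeneous.

By the Hahn--Banach theorem there is a real-linear functional $\ell\le N$. As
$|\ell(Z)|\le2\|Z\|_1$, there is a bounded $W$ with $\ell(vu^*)=2\Re\<u,Wv\>$. The inequality
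$$
\ell(vu^*)\le N(vu^*)\le\<u,L_\tau(x)u\>+\<v,L_{\tau^*}(1/x)v\>
$$
gives the second condition in \eqref{LMI}. Taking $U=V=0$ and $S=uu^*$ gives
$\ell(-uu^*)\le-\beta\|u\|^2$, which is the first condition.
\end{proof}

\begin{corollary}\label{C-bounds}
We have
$$
2\inf_{x>0}\sqrt{(1-\rho_\tau(x))(1-\rho_{\tau^*}(1/x))}\le\beta(\tau,\sigma)
\le2\sqrt{(1-\rho_\tau(1))(1-\rho_{\tau^*}(1))}.
$$
If $\rho_\tau$ or $\rho_{\tau^*}$ takes the value $1$, then $\beta(\tau,\sigma)=0$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{upper}. Let $w$ be the infimum on the left. By \eqref{Lpos} and
$d_xd_{1/x}\ge I$, the operator $W=wI$ satisfies \eqref{LMI} with $\beta=2w$.

If $\rho_\tau(x)=1$, then $u=d_x^{-1}\mathbf 1$ satisfies $L_\tau(x)u=0$. So \eqref{LMI} forces
$W^*u=0$, and hence $\beta\le0$. The argument for $\tau^*$ is the same.
\end{proof}

For example, let $\tau=\tau^*$ and $\sigma=(1-s)\tau+s\,\triangledown_\lambda$ with $0\le s<1$.
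Then $\rho_\tau\equiv1-s$, so $\beta(\tau,\sigma)=2s$. This includes the Heron means, for which
$\tau$ is geometric.

We can now answer the two questions of \cite{DOW} for the means other than
$\triangledown_\lambda$ and $!_\lambda$. The inequalities for those two means are covered by
Theorems \ref{T-main} and \ref{T-reverse}.

\begin{corollary}\label{C-DOW}
Let $\tau\ne\triangledown_\lambda,\,!_\lambda$ and $f:(0,\infty)\to[0,\infty)$.
\begin{itemize}
\item[\rm(1)] $f(A\,\tau\,B)\le f(A)\,\tau\,f(B)$ for all $A,B>0$ if and only if $f(x)=ax+b+c/x$
with $a,b,c\ge0$, where $c=0$ unless $\tau^*\le\tau$.
\item[\rm(2)] If $f\not\equiv0$ is continuous, the reverse inequality holds if and only if
$1/f(x)=ax+b+c/x$ with $a,b,c\ge0$, where $a=0$ unless $\tau\le\tau^*$.
\item[\rm(3)] Equality holds for all $A,B>0$ if and only if $f$ is a multiple of $1$ or of $x$,
or $\tau=\tau^*$ and $f$ is a multiple of $1/x$.
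\end{itemize}
\end{corollary}

\begin{proof}
Corollary \ref{C-bounds} shows that $\beta(\tau,\tau)=\beta(\tau,\tau^*)=0$. So (1) and (2)
follow from Theorems \ref{T-main} and \ref{T-reverse}. In the case of equality, $f$ is continuous.
If $f\not\equiv0$, then both $f$ and $1/f$ have the form \eqref{form}, so $f$ is a monomial. This
gives (3).
\end{proof}

\section{More about power means and matrix orders}

For $-1\le r\le1$ and $0\le t\le1$, let $\pi_{r,t}$ be the power mean with representing function
$(1-t+tx^r)^{1/r}$, read as $x^t$ when $r=0$. Its adjoint is $\pi_{-r,t}$. For $0<t<1$ it has
weight $t$ and $\kappa=(1-r)/2$, and it increases with $r$. For these means the upper bound in
Corollary \ref{C-bounds} is attained.

\begin{theorem}\label{T-power}
Let $0<\lambda<1$, $|r|<1$ and $|r|\le s\le1$. Then
$$
\beta(\pi_{r,\lambda},\pi_{s,\lambda})=2\sqrt{\frac{s^2-r^2}{1-r^2}},
$$
and $\cC(\pi_{r,\lambda},\pi_{s,\lambda})=\cC_3(\pi_{r,\lambda},\pi_{s,\lambda})$.
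\end{theorem}

The proof uses a maximum principle for curves of matrices. For the geometric mean, principles of
this kind are familiar from complex interpolation \cite{CS}.

\begin{proof}
The case $s=1$ was settled at the start of Section 3, so let $\theta=1-s\in(0,1]$. Put
$$
\alpha_1=\frac\theta{1-r},\qquad\alpha_2=\frac\theta{1+r},\qquad
\beta=2\sqrt{(1-\alpha_1)(1-\alpha_2)}.
$$
This $\beta$ is the asserted value, and it is the bound in \eqref{upper}. That bound and the
conditions on $a$ and $c$ in Theorem \ref{T-main} were derived from matrices of order at most
three. So both assertions follow once we show that
$f_\beta\in\cC(\pi_{r,\lambda},\pi_{s,\lambda})$.

Let $X(t)=A\,\pi_{r,t}\,B$ and $Y(t)=X(t)^{-1}=A^{-1}\,\pi_{-r,t}\,B^{-1}$. By congruence,
differentiation reduces to the scalar case, and gives
$$
X''=(1-r)X'X^{-1}X',\qquad Y''=(1+r)Y'Y^{-1}Y'.
$$
For any vectors $\xi,\zeta$ we have
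$\<X'\xi,X^{-1}X'\xi\>\ge2\alpha_1\Re\<\zeta,X'\xi\>-\alpha_1^2\<\zeta,X\zeta\>$. Hence
$$
\<\xi,X''\xi\>\ge\theta\bigl\{2\Re\<\zeta,X'\xi\>-\alpha_1\<\zeta,X\zeta\>\bigr\},
$$
and the same holds for $Y$ with $\alpha_2$. The choice of $\beta$ ensures that
$\alpha_1X+\alpha_2Y\le f_\beta(X)$. Also, for $\xi\ne0$ and $0<t<1$,
$$
\theta\bigl\{2\Re\<\zeta,2t\xi\>-(1+t^2)\|\zeta\|^2\bigr\}
\le\frac{4t^2}{1+t^2}\|\xi\|^2<2\|\xi\|^2.
$$
Adding these inequalities, we find that for $\eps>0$ the curve
$F(t)=f_\beta(X(t))+\eps(1+t^2)I$ satisfies
\begin{equation}\label{sub}
\<\xi,F''\xi\>>\theta\bigl\{2\Re\<\zeta,F'\xi\>-\<\zeta,F\zeta\>\bigr\},\qquad
\xi\ne0,\ 0<t<1.
\end{equation}

Let $G_0(t)=F(0)\,\pi_{s,t}\,F(1)$, and let $m$ be the least number such that $F\le mG_0$ on
$[0,1]$. Suppose $m>1$, and put $G=mG_0$ and $E=G-F\ge0$. Since $E$ is invertible at both
endpoints, there are $t_0\in(0,1)$ and $\xi\ne0$ with $E(t_0)\xi=0$. Put
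$\zeta=G(t_0)^{-1}G'(t_0)\xi$. As $G''=\theta G'G^{-1}G'$, the two sides of \eqref{sub} are equal
at $t_0$ when $F$ is replaced by $G$. Subtracting, we get at $t_0$
$$
\<\xi,E''\xi\><\theta\bigl\{2\Re\<\zeta,E'\xi\>-\<\zeta,E\zeta\>\bigr\}.
$$
Now let $\xi_t=\xi-\frac\theta2(t-t_0)\zeta$. The function $\<\xi_t,E(t)\xi_t\>$ is nonnegative
and vanishes at $t_0$. Its second derivative there is
$$
\<\xi,E''\xi\>-2\theta\Re\<\zeta,E'\xi\>+\frac{\theta^2}2\<\zeta,E\zeta\>
<\Bigl(\frac{\theta^2}2-\theta\Bigr)\<\zeta,E\zeta\>\le0,
$$
a contradiction. Hence $F\le G_0$. Taking $t=\lambda$ and letting $\eps\searrow0$ gives
\eqref{main} for $f_\beta$.
\end{proof}

Finally, there is no $\tau$ for which the order three in Theorem \ref{T-main}\,(3) can be lowered
to two.

\begin{proposition}\label{P-two}
Let $\tau\ne\triangledown_\lambda,\,!_\lambda$ have weight $\lambda$, and put
$\delta=\lambda(1-\lambda)\kappa_\tau(1-\kappa_\tau)>0$. Then
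$$
f(x)=x+\frac1x+\frac\delta{1+x}
$$
belongs to $\cC_2(\tau,\triangledown_\lambda)$, although it is not of the form \eqref{form}.
\end{proposition}

\begin{proof}
Let $\ffi(x)=1/(1+x)$ and $\psi(x)=x-1/x+\ffi(x)$. Then $\psi'>0$, and
$$
\psi'(x)\psi'(y)-\psi[x,y]^2
=\frac{(x-y)^2\{(1+x)^2(1+y)^2-x^2y^2-1\}}{x^2y^2(1+x)^2(1+y)^2}\ge0.
$$
So $\psi$ is $2$-monotone by L\"owner's criterion.

For $A,B\in\bP_2$ put $X=A\am B$, $Y=A\hm B$ and $M=A\,\tau\,B$. We have
$$
\Gamma_\tau(A,B)\ge\kappa_\tau(A+B)^{-1}\ge\delta(\lambda A+(1-\lambda)B)^{-1}
=\delta\,\Gamma_{!_\lambda}(A,B).
$$
By \eqref{gap} this gives $X-M\ge\delta(X-Y)$. The same argument for $\tau^*$, $A^{-1}$ and
$B^{-1}$ gives $Y^{-1}-M^{-1}\ge\delta(Y^{-1}-X^{-1})$. Since $\ffi$ is operator convex and
operator monotone decreasing, $\ffi(A)\am\ffi(B)-\ffi(M)\ge\ffi(X)-\ffi(Y)$. Altogether,
$$
f(A)\am f(B)-f(M)\ge\delta\{\psi(X)-\psi(Y)\}\ge0,
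$$
because $X\ge Y$.
\end{proof}

\begin{remark}\rm
No finite order suffices in the arithmetic case. For each $n$, Hansen, Ji and Tomiyama \cite{HJT}
constructed a function on $[0,\infty)$ that is $(n+1)$-monotone but not $(n+2)$-monotone. Add a
constant to make it positive and take the reciprocal. By Theorem \ref{T-order}, the result lies in
$\cC_n(\triangledown_\lambda,\sigma)$ but not in $\cC(\triangledown_\lambda,\sigma)$, for every
$\sigma\ne\triangledown_\lambda$ of weight $\lambda$.
\end{remark}

\end{document}
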